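\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\newcommand{\vep}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\diam}{\operatorname{diam}}

\begin{document}
\title[Ergodic directions in a strip with barriers]{Ergodic directions in a strip with periodic barriers: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the billiard in an infinite strip of height $h$ with equally spaced vertical barriers of length $0<\lambda<h$. Fr\k{a}czek and Ulcigrai showed that its ergodic directions form an uncountable set, of Hausdorff dimension greater than $1/2$ when $\lambda/h$ is rational. We give one short elementary argument which yields dimension greater than $1/2$ for every $\lambda$. The directions are given explicitly by continued fractions.
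\end{abstract}

\section{Introduction}
For $a>0$ and $0<\lambda<h$, consider the billiard in the table
\[T(h,a,\lambda)=(\R\times[0,h])\setminus(a\Z\times[0,\lambda]),\]
a horizontal strip with a periodic row of vertical barriers standing on its floor. A collision only changes the sign of one component of the velocity, so each trajectory uses at most four directions. Fixing these directions gives a flow on four copies of the table which preserves Lebesgue measure. A direction is called \emph{ergodic} if every measurable invariant set of this flow is null or has null complement.

Ergodic directions are exceptional. By \cite{FU1}, they have measure zero for every rational and for almost every value of $\lambda/h$. For rational $\lambda/h$ their existence is due to Hubert and Weiss \cite{HW}. Fr\k{a}czek and Ulcigrai then proved the following.

\begin{theorem*}[{\cite[Theorems 4.1 and 5.1]{FU2}}]
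The table $T(h,a,\lambda)$ always has uncountably many ergodic directions. If $\lambda/h$ is rational, an explicit set of ergodic directions has Hausdorff dimension greater than $1/2$.
\end{theorem*}

Their proof computes the action of $SL(2,\Z)$ on the homology of a family of genus two surfaces. It then finds suitable words in the generators by three separate constructions, depending on the arithmetic of $\lambda/h$, and concludes with the ergodicity criteria of Masur and of Hubert and Weiss. Artigiani \cite{Ar} adapted this method to Eaton lenses. A different approach to related infinite surfaces is due to Hooper \cite{Ho}.

Our aim is a proof that needs none of these tools and does not distinguish rational from irrational parameters. In Section~\ref{sec:all} we show that \emph{for all $a>0$ and $0<\lambda<h$, an explicit set of ergodic directions has Hausdorff dimension greater than $1/2$} (Theorem~\ref{thm:main}). This contains the theorem above, and the dimension bound appears to be new for irrational $\lambda/h$. Our directions differ from those of \cite{FU2}. In Section~\ref{sec:rational}, which is not needed for the main result, we also recover the particular family listed in \cite[Theorem 5.1]{FU2}.

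The billiard is an extension of a circle rotation by the infinite dihedral group. As in \cite{HW,FU2}, we approximate a slope by rational slopes whose drifting orbits advance by exactly one cell per period. The difficulty is to find such slopes. The main idea (Lemma~\ref{lem:key}) is that, under a simple inequality, the directions $u+v$ and $u-v$ have the same drift, because a reflection is its own inverse. So the drift can be kept equal to one along a whole sequence of approximants, and it never has to be computed.

Several ingredients have earlier sources. The passage to a rotation was used for a semi-infinite strip in \cite[Section 2]{BKMP}. Theorem~\ref{thm:crit} is the usual essential value argument \cite{Sch}, in the spirit of the strips of \cite{HW}. Lemma~\ref{lem:key} expresses the phenomenon behind the second case of \cite[Lemma 3.3]{FU2}, where a shear acts on homology as its inverse. Getting dimension above $1/2$ from the divergence of the harmonic series goes back to Good \cite{Go} and is also the method of \cite{FU2}. All of these steps are proved below.

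\section{Background material}

\subsection{From the billiard to a skew product}
Since all walls are horizontal or vertical, we may rescale the two axes separately. This multiplies all slopes by a constant. So, as in \cite{FU2}, we assume that $a=1$, $h=1/2$ and $0<\lambda<1/2$. After a constant change of speed, the velocities of a trajectory of slope $\alpha$ are $(\pm1,\pm\alpha)$.

Let $\T=\R/\Z$, and let $\|y\|$ be the distance from $y$ to $\Z$. Let $G$ be the group of maps $x\mapsto n\pm x$, $n\in\Z$. It is generated by $t(x)=x+1$ and $r(x)=-x$. Its elements are the \emph{translations} $t^n$ and the \emph{reflections} $t^nr$. Reflections have order two, and the conjugates of $t^n$ are $t^{\pm n}$.

Unfolding the floor and the ceiling, we describe the vertical motion by a point $y\in\T$ moving with velocity $\alpha$; the height of the particle is $\|y\|$. If the particle is in the cell $n<x<n+1$ and has horizontal velocity $\pm1$, we attach to it the element $g\colon x\mapsto n\pm x$ of $G$. Once per unit of time it reaches a line $x\in\Z$. If $\|y\|<\lambda$, it bounces and $g$ becomes $gr$. Otherwise it passes to the next cell and $g$ becomes $gt$. Hence the flow is the suspension, with roof $1$, of
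\[F_\alpha\colon\T\times G\to\T\times G,\qquad F_\alpha(y,g)=(y+\alpha,\,g\,\phi(y)),\qquad
\phi(y)=\begin{cases}r&\text{if }\|y\|<\lambda,\\ t&\text{otherwise.}\end{cases}\]
The slope $\alpha$ is ergodic if and only if $F_\alpha$ is ergodic for the product of Lebesgue measure and counting measure. We write
\[\phi^{(n)}_\alpha(y)=\phi(y)\phi(y+\alpha)\cdots\phi(y+(n-1)\alpha).\]

\subsection{Rational slopes}\label{sec:geod}
Put $z=(0,\lambda)$ and $X=\T^2\setminus\{\pm z\}$. The punctures divide the circle $x=0$ into two arcs, and we call the arc $\|y\|<\lambda$ the \emph{slit}. Given a loop in $X$, multiply in order the elements $\phi(y)^{\pm1}$ over its crossings $(0,y)$ with this circle, taking the exponent $+1$ for crossings from left to right. (A base point on the circle is regarded as lying just to its left.) A homotopy in $X$ only inserts or deletes adjacent inverse factors, so we obtain a homomorphism
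\[\chi\colon\pi_1(X)\to G.\]
Freely homotopic loops have conjugate images. The image of a loop is a reflection exactly when the loop crosses the slit an odd number of times.

For a primitive vector $v=(Q,P)\in\Z^2$ put
\[d(v)=\|v\wedge z\|=\|Q\lambda\|\in[0,1/2].\]
The closed geodesics of $\T^2$ in direction $v$ are the level sets of the map $\xi\mapsto v\wedge\xi\in\T$. The punctures lie at the levels $\pm d(v)$. Call the geodesic of level $c$ \emph{inner} if $\|c\|<d(v)$ and \emph{outer} if $\|c\|>d(v)$. Geodesics of the same kind are freely homotopic in $X$.

The geodesic of level $c$ crosses the slit once for each point of $c+\Z$ in the interval $(-|Q|\lambda,|Q|\lambda)$. By symmetry, this number is odd for an inner geodesic (take $c=0$) and even for an outer one (take $c=1/2$). Thus $\chi$ maps inner geodesics to reflections. If $d(v)<1/2$, it maps outer geodesics to $t^{\pm k(v)}$ for some integer $k(v)\ge0$, which we call the \emph{drift} of $v$. Clearly $k(-v)=k(v)$ and $k(1,0)=1$. For $Q>0$, the geodesic through $(0,y)$ has level $Qy$, so
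\begin{equation}\label{eq:period}
\phi^{(Q)}_{P/Q}(y)\ \text{ is }\ \begin{cases}\text{a reflection}&\text{if }\|Qy\|<d(v),\\ t^{\pm k(v)}&\text{if }\|Qy\|>d(v).\end{cases}
\end{equation}

\subsection{Continued fractions}\label{sec:cf}
We use continued fractions $\beta=[0;a_1,a_2,\ldots]$ of two kinds: either all the integers $a_j$ are positive, or they have arbitrary signs and all satisfy $|a_j|\ge3$. Set $(Q_{-1},P_{-1})=(0,1)$, $(Q_0,P_0)=(1,0)$ and
\[(Q_j,P_j)=a_j(Q_{j-1},P_{j-1})+(Q_{j-2},P_{j-2}).\]
For both kinds, the usual inductions show that $Q_jP_{j-1}-P_jQ_{j-1}=(-1)^j$, that $|Q_j|$ is non-decreasing and grows at least exponentially, that $P_j/Q_j$ converges to $\beta\in[-1,1]$, and that
\begin{equation}\label{eq:tail}
\beta=\frac{P_j\zeta+P_{j-1}}{Q_j\zeta+Q_{j-1}},\qquad\text{where }\zeta=a_{j+1}+[0;a_{j+2},\ldots],\quad|\zeta-a_{j+1}|\le1.
\end{equation}
Hence $|Q_j\beta-P_j|=|Q_j\zeta+Q_{j-1}|^{-1}$. It follows that $\beta$ is irrational and that
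\begin{equation}\label{eq:approx}
|Q_j|\,|Q_j\beta-P_j|\le\begin{cases}1/a_{j+1}&\text{for the first kind,}\\ 1/(|a_{j+1}|-2)&\text{for the second kind.}\end{cases}
\end{equation}

\section{Construction of ergodic directions}

\subsection{An ergodicity criterion}
The inner and outer geodesics together supply generators of $G$, so ergodicity can be deduced directly from that of the rotation.

\begin{theorem}\label{thm:crit}
Let $\alpha$ be irrational and $\vep>0$. Suppose that infinitely many primitive vectors $v=(Q,P)$ satisfy $k(v)=1$ and
\[\eta+\vep\le d(v)\le\tfrac12-\eta-\vep,\qquad\text{where }\eta=|Q|\,|Q\alpha-P|.\]
Then the slope $\alpha$ is ergodic.
\end{theorem}

\begin{proof}
Let $v$ be such a vector; we may assume $Q>0$. Each of the sets
\[I=\{y\in\T:\|Qy\|<d(v)-\eta\},\qquad O=\{y\in\T:\|Qy\|>d(v)+\eta\}\]
has measure at least $2\vep$. For $y\in I\cup O$ and $0\le i<Q$ we have
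\[\|y+iP/Q\pm\lambda\|\ge\frac{\|Qy\pm Q\lambda\|}{Q}>\frac{\eta}{Q}\ge|i\alpha-iP/Q|,\]
so $\phi(y+i\alpha)=\phi(y+iP/Q)$. By \eqref{eq:period}, $\phi^{(Q)}_\alpha$ is a reflection on $I$ and equals $t^{\pm1}$ on $O$.

Take a sequence of such vectors with first coordinates $q_n\to\infty$, and let $I_n$, $O_n$ be the corresponding sets. Then $q_n\alpha\to0$ in $\T$. Let $f$ be the indicator function of an $F_\alpha$-invariant set. Translation is continuous in $L^1(\T)$ and $G$ is countable. So, after passing to a subsequence, for almost every $y$ and all $g$ we have
\begin{equation}\label{eq:inv}
f(y+q_n\alpha,g)\to f(y,g)\quad\text{and}\quad f(y,g)=f\big(y+q_n\alpha,\,g\,\phi^{(q_n)}_\alpha(y)\big).
\end{equation}

The points lying in infinitely many $O_n$ form a set of measure at least $2\vep$. For such a point $y$, one of the two values $t^{\pm1}$ occurs infinitely often in \eqref{eq:inv}, so $f(y,gt)=f(y,g)$ for all $g$. In other words, $f(y,\cdot)$ is constant on the translations and constant on the reflections. Right multiplication by $\phi(y)$ preserves or exchanges these two classes. Hence this property of $y$ is invariant under the rotation by $\alpha$, and it holds almost everywhere.

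For almost every $y$ lying in infinitely many $I_n$, we now get from \eqref{eq:inv} that
\[f(y,g)=f(y+q_n\alpha,gr)\to f(y,gr)\]
along a subsequence. So $f(y,\cdot)$ is constant for a set of $y$ of positive measure. This property is again rotation invariant and therefore holds almost everywhere. Thus $f$ is a rotation invariant function of $y$ alone, and it is constant almost everywhere.
\end{proof}

\subsection{Directions with equal drift}

\begin{lemma}\label{lem:key}
Let $u,v$ be a basis of $\Z^2$ with $d(u)+d(v)>1/2$. Then the drifts of $u+v$ and $u-v$ are defined, and $k(u+v)=k(u-v)$.
\end{lemma}

\begin{proof}
If $xu+yv\in\R^2$ projects to a puncture, then $\|x\|=d(v)$ and $\|y\|=d(u)$. Hence the parallelogram
\[R=\{xu+yv:|x|+|y|\le1/2\},\]
with vertices $\pm u/2$ and $\pm v/2$, projects into $X$. Its diagonals project to the inner geodesics $\rho_u$ and $\rho_v$ through the origin, which we view as loops based there.

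The sides $[-u/2,v/2]$ and $[-v/2,u/2]$ of $R$ join up in $\T^2$ to form the closed geodesic of direction $u+v$ and level $1/2$. This geodesic avoids the punctures, so it is outer. Keeping their endpoints fixed, deform the two sides inside $R$ into the broken lines
\[-u/2\to0\to v/2\qquad\text{and}\qquad-v/2\to0\to u/2.\]
The resulting loop runs through the second half of $\rho_u$, then $\rho_v$, then the first half of $\rho_u$. So the outer geodesics in direction $u+v$ are freely homotopic to $\rho_u\rho_v$. Replacing $v$ by $-v$, we see that those in direction $u-v$ are freely homotopic to $\rho_u\rho_v^{-1}$. Since $\chi(\rho_v)$ is a reflection, $\chi(\rho_u\rho_v)=\chi(\rho_u\rho_v^{-1})$.
\end{proof}

\section{Arbitrary $\lambda$}\label{sec:all}
In this section $\lambda$ is any number in $(0,1/2)$.

\begin{notation}
Let $m\ge3$ be the least odd integer with $m\lambda>1/2$. Put
\[\kappa=\min\{\lambda,\ \tfrac12-\lambda,\ m\lambda-\tfrac12\}>0,\]
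and fix an even integer $N\ge6/\kappa$; in particular $N\ge24$. Call a finite or infinite sequence $a_1,a_2,\ldots$ \emph{admissible} if $a_1=m$, if $a_2,a_3,\ldots$ are non-zero multiples of $N$ of either sign, and if the denominators $Q_j$ of $[0;a_1,a_2,\ldots]$ satisfy
\begin{equation}\label{eq:adm}
\Big\|\frac{(Q_j-1)\lambda}{2}\Big\|\le\frac1N\quad\text{for even }j,\qquad
\Big\|\frac{(Q_j-m)\lambda}{2}\Big\|\le\frac1N\quad\text{for odd }j.
\end{equation}
\end{notation}

\begin{theorem}\label{thm:main}
For every infinite admissible sequence, the slope
\[\alpha=2\cdot[0;a_1,a_2,a_3,\ldots]\]
is ergodic. These slopes form a set of Hausdorff dimension greater than $1/2$. In particular, there are uncountably many ergodic directions.
\end{theorem}

\begin{remark}
If $\lambda=p/2q$ with $p,q$ positive integers, we may take $N=12q$. Then $N\lambda/2\in\Z$, and \eqref{eq:adm} holds automatically. So $2\cdot[0;m,12qn_1,12qn_2,\ldots]$ is ergodic for all non-zero integers $n_1,n_2,\ldots$.
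\end{remark}

The dimension bound rests on the next two statements.

\begin{lemma}\label{lem:many}
Let $a_1,\ldots,a_j$ be admissible, with $j\ge1$. There are distinct integers $b_1,b_2,\ldots$ such that, for every $i$, we have $|b_i|\le N^2i$ and $a_1,\ldots,a_j,b_i$ is admissible.
\end{lemma}

\begin{proof}
Put $\gamma=NQ_j\lambda/2$ and cut $\T$ into $N$ equal arcs. One of them contains $n\gamma$ for at least $i+1$ values of $n\in\{0,\ldots,Ni\}$. Taking differences, we see that the $i$-th positive integer $n_i$ with $\|n_i\gamma\|\le1/N$ exists and is at most $Ni$. The choice $a_{j+1}=\pm Nn_i$ gives
\[Q_{j+1}\lambda/2=Q_{j-1}\lambda/2\pm n_i\gamma.\]
Condition \eqref{eq:adm} asks that this point lie in an arc of radius $1/N$ which already contains $Q_{j-1}\lambda/2$. It suffices to choose the sign that moves towards the centre of the arc.
\end{proof}

\begin{proposition}\label{prop:dim}
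Fix integers $C,L\ge1$ and a set of \emph{free} indices containing at least one of any $L$ consecutive positive integers. Let $E$ be the set of continued fractions, all of one of the two kinds in Section~\ref{sec:cf}, whose digits are chosen successively by the following rules.
\begin{itemize}
\item[(i)] If $j$ is not free, then $a_j$ is prescribed and $|a_j|\le C$.
\item[(ii)] If $j$ is free, then $a_j$ is any member of a list $b_1,b_2,\ldots$, which may depend on the earlier digits, with $|b_i|\le Ci$ and $|b_i-b_{i'}|\ge3$ for $i\ne i'$.
\end{itemize}
Then $\dim_HE>1/2$.
\end{proposition}

\begin{proof}
Put $D=(2C)^L$ and choose $M$ with $\sum_{i\le M}(Di)^{-1}>1$. Then there is $s>1/2$ with $\sum_{i\le M}(Di)^{-2s}=1$. Encode a choice of digits by the positions $i_1,i_2,\ldots$ of the free digits in their lists. We use only codes with all $i_\nu\le M$. Choose the $i_\nu$ independently, giving $i$ the probability $(Di)^{-2s}$, and let $\mu$ be the distribution of the resulting point of $E$.

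Suppose that two codes agree in exactly their first $n$ terms $i_1,\ldots,i_n$. The two expansions first differ at the $(n+1)$-st free index, say $j+1\le L(n+1)$. Their common denominator $Q_j$ satisfies
\[|Q_j|\le\prod_{\nu\le j}(|a_\nu|+1)\le(2C)^j\,i_1\cdots i_n\le D\prod_{\nu\le n}(Di_\nu).\]
The corresponding numbers $\zeta,\zeta'$ in \eqref{eq:tail} satisfy $|\zeta-\zeta'|\ge1$ and $|\zeta|,|\zeta'|\le CM+1$. So the distance between the two points is
\[\frac{|\zeta-\zeta'|}{|Q_j\zeta+Q_{j-1}|\,|Q_j\zeta'+Q_{j-1}|}\ge\frac1{(CM+2)^2Q_j^2}\ge c\prod_{\nu\le n}(Di_\nu)^{-2},\]
where $c=(D(CM+2))^{-2}$. In particular, different codes give different points, and $\mu$ has no atoms.

If a set $U$ contains at least two coded points, let $i_1,\ldots,i_n$ be the longest initial segment common to the codes of all coded points of $U$. Then
\[\mu(U)\le\prod_{\nu\le n}(Di_\nu)^{-2s}\le c^{-s}(\diam U)^s.\]
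Therefore every countable cover $(U_i)$ of $E$ satisfies $\sum_i(\diam U_i)^s\ge c^s$, and $\dim_HE\ge s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $a_1$ is odd and the other digits are even, all $Q_j$ are odd. So the vectors $w_j=(Q_j,2P_j)$, $j\ge0$, are primitive. We claim that $k(w_j)=1$ for all $j$. This holds for $w_0=(1,0)$.

Condition \eqref{eq:adm} says that, modulo $2$, the number $Q_j\lambda$ is within $2/N<\kappa$ of $\lambda$ for even $j$, and of $m\lambda$ for odd $j$. We have
\[\kappa\le\lambda\le\tfrac12-\kappa\qquad\text{and}\qquad\tfrac12+\kappa\le m\lambda\le\tfrac12+2\lambda\le\tfrac32-\kappa.\]
Hence $\cos(\pi Q_j\lambda)$ is positive for even $j$ and negative for odd $j$.

The vectors $u=(w_{j+1}+w_j)/2$ and $v=(w_{j+1}-w_j)/2$ have integer entries. They form a basis of $\Z^2$, because $u\wedge v=\frac12\,w_j\wedge w_{j+1}=\pm1$. Moreover,
\[\cos(2\pi d(u))+\cos(2\pi d(v))=2\cos(\pi Q_{j+1}\lambda)\cos(\pi Q_j\lambda)<0,\]
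which means that $d(u)+d(v)>1/2$. Lemma~\ref{lem:key} gives $k(w_{j+1})=k(w_j)$, and the claim follows.

For even $j\ge2$, conditions \eqref{eq:adm} and \eqref{eq:approx} give
\[\frac4N\le d(w_j)\le\frac12-\frac4N,\qquad|Q_j|\,|Q_j\alpha-2P_j|\le\frac2{N-2}\le\frac3N.\]
So $\alpha$ is ergodic by Theorem~\ref{thm:crit} with $\vep=1/N$. The dimension bound follows from Lemma~\ref{lem:many} and Proposition~\ref{prop:dim}, with all indices $j\ge2$ free.
\end{proof}

\section{Rational $\lambda$}\label{sec:rational}
The main result is now proved. We finish by showing that Lemma~\ref{lem:key} also accounts for the particular continued fractions found in \cite{FU2}.

\begin{notation}
Let $\lambda=p/2q$ with $0<p<q$ coprime. Put
\[(c_1,c_2,c_3,c_4)=\begin{cases}(3q-1,\,1,\,1,\,q)&\text{if $p$ is odd,}\\(2q+b,\,p-1,\,p+1,\,b)&\text{if $p$ is even,}\end{cases}\]
where $0<b\le q$ and $bp\equiv-1\pmod q$. Let $B=(c_1,c_2,c_3,c_4+c_1,c_2,c_3,c_4)$. This is the block $B(\lambda)$ of \cite{FU2}.
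\end{notation}

\begin{theorem}\label{thm:rational}
For all positive integers $n_1,n_2,\ldots$, the slope $\alpha=[0;B,n_1,B,n_2,\ldots]$ is ergodic. These slopes form a set of Hausdorff dimension greater than $1/2$.
\end{theorem}

As in \cite{FU2}, we use the fact that $B$ consists of two identical halves. The following lemma replaces the computation of their action on homology by a determinant argument. Call two primitive vectors \emph{linked} if they are joined by a chain of steps $u-v\mapsto u+v$, with $u,v$ as in Lemma~\ref{lem:key}.

\begin{lemma}\label{lem:square}
Let $A\in GL(2,\Z)$ satisfy $\det A=-1$ and $Az\in\pm z+\Z^2$. Suppose that $e=(1,0)$ is linked to $Ae$. Then $A^2$ preserves the functions $d$ and $k$.
\end{lemma}

\begin{proof}
For primitive $w$ we have $d(Aw)=\|Aw\wedge Az\|=d(w)$, and $A$ maps outer geodesics in direction $w$ to outer geodesics in direction $Aw$.

Glue two copies of $\T^2$ crosswise along the slit. This gives a double cover $\Sigma$ of genus two, branched over $\pm z$, with deck involution $\tau$. The space $H=\ker(\tau_*+\mathrm{id})\subset H_1(\Sigma,\R)$ has dimension two, and the intersection form is non-degenerate on it. A loop in $X$ has closed lifts exactly when $\chi$ maps it to a translation $t^n$. A small loop around a branch point of $\Sigma$ gives the square of a reflection, so $n=0$ for it. Hence the exponent $n$ defines a linear form $\ell$ on $H_1(\Sigma,\R)$, and $\ell\circ\tau_*=-\ell$ because $rtr=t^{-1}$.

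If $\sigma$ is the class of a lift of an outer geodesic in direction $w$, put $\delta(w)=(\sigma-\tau_*\sigma)/2\in H$. This class is defined up to sign, and $k(w)=|\ell(\delta(w))|$. In the proof of Lemma~\ref{lem:key}, the lifts of $\rho_u\rho_v$ and $\rho_u\rho_v^{-1}$ starting at the same point differ by the full preimage of $\rho_v$, which is a $\tau$-invariant cycle. So linked vectors have the same $\delta$ up to sign. In particular $\delta(Ae)=\pm\delta(e)$, and $\delta(e)\ne0$ since $k(e)=1$.

The cover is determined by the class of the slit $[-z,z]$ in $H_1(\T^2,\{\pm z\};\Z/2\Z)$. The map $A$ preserves this class: if $Az=\pm z+w$, then $[-Az,Az]$ differs from $\pm[-z,z]$ by twice a loop with holonomy $w$. So $A$ lifts to an orientation reversing homeomorphism of $\Sigma$ commuting with $\tau$. The induced map $A_*$ on $H$ reverses the intersection form, hence has determinant $-1$. It also satisfies $A_*\delta(w)=\pm\delta(Aw)$ whenever $d(w)<1/2$. Thus $\delta(e)$ is an eigenvector with eigenvalue $\pm1$, the other eigenvalue is $\mp1$, and $A_*^2=\mathrm{id}$. Therefore $k(A^2w)=k(w)$.
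\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rational}]
Let $v_j=(Q_j,P_j)$ be the vectors associated with $\alpha$, so that $v_0=e$ and $z=\lambda v_{-1}$. Define $A$ by
\[Av_0=v_3,\qquad Av_{-1}=v_2+c_4v_3.\]
Then $\det A=-1$. The form of $B$ gives in turn $Av_1=v_4$, $Av_2=v_5$ and $Av_3=v_6$, so $A^2v_0=v_6$ and $A^2v_{-1}=v_7$. We check the remaining hypotheses of Lemma~\ref{lem:square}.

Suppose that $p$ is odd. Then $v_1=(3q-1,1)$, $v_2=(3q,1)$ and $v_3=(6q-1,2)$. Hence $Av_{-1}\equiv v_{-1}\pmod{2q}$, and $Az\in z+\Z^2$. Since $d(v_2)=1/2$ and $d(v_1)=1/2-\lambda>0$, the vector $v_0=v_2-v_1$ is linked to $v_3=v_2+v_1$.

Suppose that $p$ is even, so that $q\lambda\in\Z$. Modulo $q$ we have
\[v_1\equiv(b,1),\quad v_2\equiv(-b,p-1),\quad v_3\equiv(1,p^2),\quad Av_{-1}\equiv(0,-1).\]
Hence $Az\in-z+\Z^2$. Since $bp+1$ is an odd multiple of $q$, we have $Q_1\lambda\equiv-Q_2\lambda\equiv\frac12-\frac1{2q}\pmod1$. It follows that
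\begin{align*}
d(v_0+iv_1)+d(v_1)&=1-\frac{p-i+1}{2q}>\frac12&&\text{for }i=1,3,\ldots,p-1,\\
d(v_1+iv_2)+d(v_2)&=1-\frac{i}{2q}>\frac12&&\text{for }i=2,4,\ldots,p.
\end{align*}
So $v_0$ is linked to $v_3$ by the chain
\[v_0,\ v_0+2v_1,\ \ldots,\ v_0+pv_1=v_1+v_2,\ v_1+3v_2,\ \ldots,\ v_1+(p+1)v_2=v_3.\]

In both cases $A^2$ preserves $d$ and $k$. By \eqref{eq:period}, so does the shear $S(Q,P)=(Q,P+Q)$. The matrix $A^2S^{n_1}$ maps $v_{-1},v_0$ to $v_7,v_8$, and by induction
\[v_{8j}=A^2S^{n_1}\cdots A^2S^{n_j}v_0.\]
Hence $k(v_{8j})=1$ and $d(v_{8j})=\lambda\in[\frac1{2q},\frac12-\frac1{2q}]$. By \eqref{eq:approx},
\[Q_{8j}|Q_{8j}\alpha-P_{8j}|\le\frac1{c_1}\le\frac1{2q+1}.\]
So Theorem~\ref{thm:crit} applies with $\vep=\frac1{2q}-\frac1{2q+1}$. The dimension bound follows from Proposition~\ref{prop:dim}, with the multiples of $8$ as free indices and $b_i=3i$.
\end{proof}

\end{document}
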